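\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Navier--Stokes--Voight attractor]
{Dimension of the Navier--Stokes--Voight attractor via the
Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Ilyin and Zelik for the
fractal dimension of the attractor of the Navier--Stokes--Voight
system in a bounded domain and on the torus. Their two 3D estimates
follow from a single stronger one. Its proof uses the energy
inequality and one application of the Cauchy--Schwarz inequality in
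Fourier variables, and needs neither inequalities of Lieb--Thirring
type nor higher regularity of the attractor. The method also applies
in the 2D case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Regularized models of an incompressible fluid suppress the motion below
a prescribed length $\sqrt\alpha$. In return they are globally well
posed in three dimensions, and one can ask how many degrees of freedom
survive in the long run and how this number grows as $\alpha\to0$.
We consider this question for the Navier--Stokes--Voight system
\begin{equation}\label{NSV}
\left\{
\begin{array}{l}
(1-\alpha\Delta)\partial_tu+(u,\nabla)u-\nu\Delta u+\nabla p=g,\\
\div u=0,\quad u(0)=u_0,
\end{array}\right.
\end{equation}
with $\alpha,\nu>0$ and $0\ne g\in L_2$. The dimension is $d=2$ or $3$,
and $\Omega$ is either
\begin{enumerate}
\item the torus $\mathbb T^d=[0,2\pi]^d$, with $u$ and $g$ of zero mean, or
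\item a smooth bounded domain in $\mathbb R^d$, with
$u\vert_{\partial\Omega}=0$.
\end{enumerate}
Let $\lambda_1$ be the first eigenvalue of the Stokes operator. The
dimensionless parameters are
$$
a=\alpha\lambda_1,\qquad
G=\frac{\|g\|}{\lambda_1\nu^2}\ \ (d=2),\qquad
G=\frac{\|g\|}{\lambda_1^{3/4}\nu^2}\ \ (d=3).
$$

Global solvability is due to Oskolkov \cite{Osk}. The dimension of the
attractor $\mathscr A_\alpha$ was estimated by Kalantarov and Titi
\cite{KT} and then by Coti Zelati and Gal \cite{CG}. Ilyin and Zelik
\cite[Theorems 2.3 and 2.9]{IZ} improved these results to
\begin{gather}
\dim_F\mathscr A_\alpha\le\frac{(1+a)^2}{8\pi a}G^2\ \ (d=2),\quad
\dim_F\mathscr A_\alpha\le\frac{(1+a)^2}{6\pi a^{3/2}}G^2\ \ (d=3),
\label{IZ1}\\
\dim_F\mathscr A_\alpha\le C(1+a)G^{5/2}
\left(\frac{1+a}{a^{3/4}}G^{3/2}+1\right)\ \ (d=3).\label{IZ2}
\end{gather}
For $d=3$, small $a$ and large $G$ these combine into their main estimate
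\begin{equation}\label{IZ3}
\dim_F\mathscr A_\alpha\le Ca^{-3/4}G^2\min\bigl[a^{-3/4},G^2\bigr].
\end{equation}

The two bounds have separate proofs in \cite{IZ}. Estimate \eqref{IZ1}
rests on Lieb's inequality for $H^1$-orthonormal systems
\cite{Lieb,IKZ22,IKZLieb}. Estimate \eqref{IZ2} needs an
$H^{3/2}$-bound on the attractor, the $L_p$-theory of the
Helmholtz--Leray projection, interpolation, and the Lieb--Thirring
inequality for suborthonormal systems. Ilyin, Kalantarov and Zelik
\cite{IKalZ} later obtained better bounds in 3D domains, among them
$C(G(1+a)/a)^{3/2}$, by bringing in the Cwikel--Lieb--Rozenblum
inequality as well.

None of these tools is needed for \eqref{IZ1}--\eqref{IZ3}. In
section~\ref{sec2} we prove that for both boundary conditions and all
values of the parameters
$$
\dim_F\mathscr A_\alpha\le\frac{1+a}{2^d\pi\sqrt a}\,G^2,\qquad d=2,3,
$$
and deduce \eqref{IZ1}--\eqref{IZ3}, constants included. The idea is
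to estimate the tensor $\sum_j\theta_j\otimes\theta_j$ in the trace
formula with \emph{different} weights on its two factors. One weight
is that of the phase space, and orthonormality removes it. The other
is that of the dissipation, and viscosity absorbs it. Apart from the
existence of the attractor and of a stationary solution, we quote
only the general volume contraction theorem, on which all the proofs
just mentioned also rely.

In section~\ref{sec3}, which is not needed for the main result, the
same inequality gives the logarithmic estimate of \cite{IZ} on
$\mathbb T^2$. Section~\ref{sec4} contains an elementary comparison of a
lattice sum with an integral, used only for the torus.

\section{Dimension of the attractor}\label{sec2}

Let $\mathbf H^1$ be the space of divergence free $H^1$ vector fields
satisfying the boundary or zero mean condition, with scalar product
$$
(u,v)_\alpha=(u,v)+\alpha(\nabla u,\nabla v).
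$$
Here $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2$, and matrices carry
the Euclidean norm. Write $\Pi$ for the Helmholtz--Leray projection,
$A=-\Pi\Delta$ and $B(u,v)=\Pi(u,\nabla)v$. Then \eqref{NSV} reads
$$
\partial_tu=(1+\alpha A)^{-1}\bigl(\Pi g-\nu Au-B(u,u)\bigr).
$$
The right-hand side is a continuous quadratic polynomial on
$\mathbf H^1$. The equation generates a smooth semigroup with a global
attractor $\mathscr A_\alpha\Subset\mathbf H^1$, see \cite{KT,IZ}.
Multiplying \eqref{NSV} by $u$ we get
$$
\partial_t\|u\|_\alpha^2+\nu\|\nabla u\|^2\le(\lambda_1\nu)^{-1}\|g\|^2,
$$
and since $\mathscr A_\alpha$ is bounded,
\begin{equation}\label{energy}
\limsup_{t\to\infty}\sup_{u_0\in\mathscr A_\alpha}
\frac1t\int_0^t\|\nabla u(\tau)\|^2d\tau\le\frac{\|g\|^2}{\lambda_1\nu^2}.
\end{equation}

We use the volume contraction theorem in the following form.

\begin{theorem}[\cite{CI01,CI04}, see also \cite{T}]\label{Th:vol}
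Let $\mathscr A$ be a compact strictly invariant set of a $C^1$-smooth
semigroup in a Hilbert space $H$, let $\partial_t\theta=L_{u(t)}\theta$
be the equation of variations, and let
$$
q(n)=\limsup_{t\to\infty}\sup_{u_0\in\mathscr A}\frac1t\int_0^t
\sup_{\{\theta_j\}}\sum_{j=1}^n(L_{u(\tau)}\theta_j,\theta_j)_H\,d\tau,
$$
where $\{\theta_j\}_{j=1}^n$ runs over orthonormal systems in $H$.
Suppose that $q(n)\le f(n)$ for $n\ge1$, where $f$ is concave on
$[0,\infty)$, $f(0)>0$ and $f(n^*)\le0$. Then $\dim_F\mathscr A\le n^*$.
\end{theorem}

Functions in a domain are extended by zero to $\mathbb R^d$. We set
$\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\xi\cdot x}dx$. On the torus
$\int d\xi$ means the sum over $\mathbb Z^d$, and the functions $f_j$,
$\theta_j$ below have zero mean. In both cases
$\|f\|^2=\int|\widehat f|^2d\xi$ and
$\widehat{fh}=(2\pi)^{-d/2}\widehat f*\widehat h$.

\begin{proposition}\label{Prop:main}
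Let $w(\xi)=1+\alpha|\xi|^2$, and let $m(\xi)$, $\xi\ne0$, be a positive
nondecreasing function of $|\xi|$. Let $\theta_1,\dots,\theta_n$ be
scalar or vector functions orthonormal with respect to
$(\cdot,\cdot)_\alpha$, and let $f_1,\dots,f_n\in L_2$. Then
$$
\Bigl\|\sum_{j=1}^nf_j\otimes\theta_j\Bigr\|^2\le
K\sum_{j=1}^n\int m|\widehat f_j|^2d\xi,\qquad
K=\frac1{(2\pi)^d}\int_{\xi\ne0}\frac{d\xi}{m(\xi)w(\xi)}.
$$
\end{proposition}

\begin{proof}
Let $R=\sum_jf_j\otimes\theta_j$ and
$F(\xi,\eta)=\sum_j\widehat f_j(\xi)\otimes\widehat\theta_j(\eta)$.
The $\widehat\theta_j$ are orthonormal with weight $w$, so
\begin{equation}\label{Pyth}
\int w(\eta)|F(\xi,\eta)|^2d\eta=\sum_j|\widehat f_j(\xi)|^2.
\end{equation}
We have $\widehat R(k)=(2\pi)^{-d/2}\int F(\xi,k-\xi)\,d\xi$, where
$\xi=0$ and $\xi=k$ do not contribute. With $\eta=k-\xi$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
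|\widehat R(k)|^2\le\frac1{(2\pi)^d}
\int_{\xi\ne0,k}\frac{d\xi}{m(\xi)w(\eta)}\cdot
\int m(\xi)w(\eta)|F(\xi,\eta)|^2d\xi.
\end{equation}
Since $m$ and $w$ are both nondecreasing in $|\xi|$,
$$
\frac1{m(\xi)w(\eta)}+\frac1{m(\eta)w(\xi)}\le
\frac1{m(\xi)w(\xi)}+\frac1{m(\eta)w(\eta)}.
$$
Integrating this over $\xi\ne0,k$ and using the symmetry
$\xi\leftrightarrow k-\xi$, we see that the first factor in \eqref{CS}
is at most $K$. Now integrate \eqref{CS} in $k$ and apply \eqref{Pyth}.
\end{proof}

For an orthonormal system $\{\theta_j\}_{j=1}^n$ in $\mathbf H^1$ we put
$$
R=\sum_{j=1}^n\theta_j\otimes\theta_j,\qquad
T=\sum_{j=1}^n\|\nabla\theta_j\|^2.
$$

\begin{corollary}\label{Cor:R}
For every such system
\begin{equation}\label{RT}
\|R\|^2\le MT,\qquad
M=\frac1{4\pi\sqrt\alpha}\ \ (d=3),\qquad
M=\frac1{2\pi\sqrt a}\ \ (d=2).
\end{equation}
\end{corollary}

\begin{proof}
Take $f_j=\theta_j$. For $d=3$ let $m=|\xi|^2$. Then
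$\sum_j\int m|\widehat\theta_j|^2d\xi=T$, and in a domain
$$
K=\frac1{2\pi^2}\int_0^\infty\frac{dr}{1+\alpha r^2}
=\frac1{4\pi\sqrt\alpha}.
$$
For $d=2$ let $m=|\xi|^2+\lambda_1$. Then
$\sum_j\int m|\widehat\theta_j|^2d\xi\le2T$ by the Poincar\'e inequality,
and in a domain
$$
K=\frac1{4\pi}\int_0^\infty\frac{ds}{(s+\lambda_1)(1+\alpha s)}\le
\frac1{4\pi}\int_0^\infty\frac{ds}{(\sqrt{\lambda_1}+\sqrt\alpha\,s)^2}
=\frac1{4\pi\sqrt a}.
$$
On the torus $K$ does not exceed the same integrals, by \eqref{lattice}.
\end{proof}

\begin{theorem}\label{Th:main}
Both in a domain and on the torus, the fractal dimension of
$\mathscr A_\alpha$ in $\mathbf H^1$ satisfies
\begin{equation}\label{main}
\dim_F\mathscr A_\alpha\le\frac{1+a}{2^d\pi\sqrt a}\,G^2,\qquad d=2,3.
\end{equation}
If $d=3$ and $G<2\sqrt\pi$, then $\mathscr A_\alpha$ is a single point.
\end{theorem}

\begin{proof}
Let $Du$ be the symmetric part of $\nabla u$. Integration by parts gives
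$\|Du\|^2=\frac12\|\nabla u\|^2$ for $u\in\mathbf H^1$. The linearized
operator is
$$
L_u\theta=-(1+\alpha A)^{-1}\bigl(\nu A\theta+B(u,\theta)+B(\theta,u)\bigr).
$$
Since $(B(u,\theta),\theta)=0$ and $R$ is symmetric, \eqref{RT} yields
\begin{equation}\label{trace}
\aligned
\sum_{j=1}^n(L_u\theta_j,\theta_j)_\alpha&=-\nu T-(Du,R)\\
&\le-\nu T+\|\nabla u\|\sqrt{MT/2}
\le-\frac\nu2T+\frac M{4\nu}\|\nabla u\|^2.
\endaligned
\end{equation}
The Poincar\'e inequality gives
$n=\sum_j\|\theta_j\|_\alpha^2\le(\lambda_1^{-1}+\alpha)T$. Hence, by
\eqref{energy},
$$
q(n)\le-\frac{\nu\lambda_1}{2(1+a)}\,n+\frac{M\|g\|^2}{4\lambda_1\nu^3}.
$$
The right-hand side is affine in $n$ and vanishes at
$$
n^*=\frac{(1+a)M\|g\|^2}{2\lambda_1^2\nu^4}=\frac{1+a}{2^d\pi\sqrt a}\,G^2.
$$
Theorem~\ref{Th:vol} gives \eqref{main}.

The last assertion is the classical stability argument for small
forcing. Let $u_*$ be a stationary solution of the Navier--Stokes
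system \cite[Ch.~II, \S1]{TNS}. It also solves \eqref{NSV}, and
$\|\nabla u_*\|\le\|g\|/(\nu\sqrt{\lambda_1})=\nu\lambda_1^{1/4}G$.
Inequality \eqref{RT} with $n=1$ and $\lambda_1^{-1}$ in place of
$\alpha$ shows that for $v\in\mathbf H^1$
$$
\|v\otimes v\|^2\le\frac{\sqrt{\lambda_1}}{4\pi}\|\nabla v\|^2
\bigl(\|v\|^2+\lambda_1^{-1}\|\nabla v\|^2\bigr)
\le\frac{\|\nabla v\|^4}{2\pi\sqrt{\lambda_1}}.
$$
So for any solution $u$ the difference $v=u-u_*$ satisfies
$$
\frac12\partial_t\|v\|_\alpha^2+\nu\|\nabla v\|^2=-(Du_*,v\otimes v)
\le\frac{\nu G}{2\sqrt\pi}\|\nabla v\|^2.
$$
If $G<2\sqrt\pi$, then $\|v\|_\alpha$ decays at a fixed exponential rate,
and $\mathscr A_\alpha=\{u_*\}$.
\end{proof}

\begin{corollary}
Estimates \eqref{IZ1} and \eqref{IZ2} hold for all $a$ and $G$, the
latter with $C=1/(32\pi^2)$. Estimate \eqref{IZ3} holds for $a\le1$ and
all $G$.
\end{corollary}

\begin{proof}
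Estimates \eqref{IZ1} follow from \eqref{main}, since $2\sqrt a\le1+a$
(for $d=2$) and $a\le1+a$ (for $d=3$). Let $d=3$. If $G<2\sqrt\pi$, the
dimension is zero. Otherwise $G^2\le G^4/(4\pi)$, and $a^{1/4}\le1+a$
gives
$$
\dim_F\mathscr A_\alpha\le\frac{(1+a)^2}{32\pi^2a^{3/4}}\,G^4.
$$
This implies \eqref{IZ2} and, together with \eqref{IZ1}, also \eqref{IZ3}.
\end{proof}

\begin{remark}
The ingredients of Proposition~\ref{Prop:main} are familiar. By duality
it is a Hilbert--Schmidt bound for
$m^{-1/2}(-i\nabla)\,V\,w^{-1/2}(-i\nabla)$, compare
\cite[Ch.~4]{Simon}. For $m=w$ and $f_j=\theta_j$ it is a matrix form of
the $L_2$ case of Lieb's inequality \cite{Lieb}, which is derived in
\cite{IKZLieb} from the Araki--Lieb--Thirring trace inequality. Step
\eqref{CS} is the usual way of restricting a kernel to the diagonal,
applied to density matrices in \cite{KM}, for example. The computation
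\eqref{trace} is the one used for the 2D Navier--Stokes system
\cite{T,IKZLieb}. The simplification comes from the choice $m=|\xi|^2$,
which makes this two-dimensional computation work for $d=3$.
\end{remark}

\begin{remark}
The lower bound for $T$ can be refined. By the variational principle,
\begin{equation}\label{Tlow}
T\ge\sum_{j=1}^n\frac{\lambda_j}{1+\alpha\lambda_j},
\end{equation}
where $\lambda_j$ are the eigenvalues of $A$. For $d=3$ we have
$\lambda_j\ge\kappa j^{2/3}$ with $\kappa=c|\Omega|^{-2/3}$ (see
\cite{I09} for a domain and \eqref{heat} for the torus). So $T$ is bounded below by
the convex function
$$
\int_0^n\frac{\kappa s^{2/3}\,ds}{1+\alpha\kappa s^{2/3}}
\ge c'\min\bigl[\kappa n^{5/3},\,n/\alpha\bigr],
$$
and \eqref{trace} gives
$\dim_F\mathscr A_\alpha\le C(a^{-3/10}G^{6/5}+a^{1/2}G^2)$, with $C$
depending on the shape of $\Omega$. For fixed $a$ and $G\to\infty$ the
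bound of order $G^{3/2}$ in \cite{IKalZ} remains better.
\end{remark}

\section{Two-dimensional case}\label{sec3}

For $d=2$ there are also estimates in \cite{IZ} that stay bounded as
$\alpha\to0$. Those of \cite[Theorems 3.1 and 3.2]{IZ} are stated in terms
of the Lieb--Thirring constant $\mathrm c_{\mathrm{LT}}$. They come from
\eqref{trace} with $M=\mathrm c_{\mathrm{LT}}$ and lower bounds for
$\lambda_j$, and we have nothing to add to that argument.

On the torus, \cite[Theorem 3.5]{IZ} extends the estimate of Constantin,
Foias and Temam \cite{CFT} to small $\alpha>0$, with the bound
$7.46\,\mathcal G^{2/3}(\ln\mathcal G+5.74)^{1/3}$, where
$\mathcal G=|\mathbb T^2|\|g\|/\nu^2$. We keep the vorticity setting of
that proof. Proposition~\ref{Prop:main} replaces the Brezis--Gallouet
inequality used there and gives smaller constants.

\begin{theorem}
Let $\Omega=\mathbb T^2$, $\mathcal G\ge1$ and $0<\alpha\le4/\mathcal G$.
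Then
$$
\dim_F\mathscr A_\alpha\le N:=\mathcal G^{2/3}(1+\ln\mathcal G)^{1/3}.
$$
\end{theorem}

\begin{proof}
Let $\mathcal B(u)=(1+\alpha A)^{-1}B(u,u)$. A complete bounded solution
satisfies
$$
u(t)-(\nu A)^{-1}\Pi g=-\int_0^\infty e^{-\nu sA(1+\alpha A)^{-1}}
\mathcal B(u(t-s))\,ds.
$$
The map $\mathcal B$ is bounded from $\mathbf H^1$ to $\mathbf H^{3/2}$
and from $\mathbf H^{3/2}$ to $\mathbf H^{5/2}$. Hence $\mathscr A_\alpha$
is compact in $\mathbf H^2$, where the semigroup is again smooth. It is
enough to estimate the dimension in the stronger norm $\|\omega\|_\alpha$,
$\omega=\rot u$. We have
$$
(1-\alpha\Delta)\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=\rot g.
$$
Multiplying by $\omega$ we find, as in \eqref{energy}, that the time
average of $\|\nabla\omega\|^2$ is at most
$\|g\|^2/\nu^2=\nu^2\mathcal G^2/(16\pi^4)$.

Let $\varphi_1,\dots,\varphi_n$ be scalar functions of zero mean,
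orthonormal with respect to $(\cdot,\cdot)_\alpha$. Put
$v_j=\nabla^\perp\Delta^{-1}\varphi_j$, $J=\sum_jv_j\varphi_j$ and
$T=\sum_j\|\nabla\varphi_j\|^2$. The corresponding trace of the linearized
operator equals $-\nu T-(\nabla\omega,J)$. Let $\Lambda=N/52$, and note
that $N\le\mathcal G$. Proposition~\ref{Prop:main} with $f_j=v_j$,
$\theta_j=\varphi_j$ and $m=|\xi|^2(1+|\xi|^2/\Lambda)$ gives
$$
\|J\|^2\le K(n+T/\Lambda).
$$
Since $|k|^2\ge(1+|k|^2)/2$ for $k\ne0$, and $\Lambda\le\mathcal G$, we get
from \eqref{lattice}
$$
K\le\frac1{2\pi}\int_0^\infty\frac{ds}{(1+s)(1+s/\mathcal G)}
\le\frac{1+\ln\mathcal G}{2\pi}.
$$
By Young's inequality the trace is at most
$$
\frac\nu2(-T+\Lambda n)+\frac K{2\nu\Lambda}\|\nabla\omega\|^2.
$$
Taking $t=1/\lambda_j$ in \eqref{heat} we obtain
$j\le e\pi\lambda_j\le9\lambda_j$. So \eqref{Tlow} gives
$T\ge n^2/(18+2\alpha n)$, and
$$
q(n)\le f(n):=\frac\nu2\left(-\frac{n^2}{18+2\alpha n}+\Lambda n
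+\frac{N^3}{32\pi^5\Lambda}\right).
$$
The function $f$ is concave, $f(0)>0$, and since $\alpha N\le4$,
$$
f(N)\le\frac{\nu N^2}2\left(-\frac1{26}+\frac1{52}
+\frac{52}{32\pi^5}\right)<0.
$$
Theorem~\ref{Th:vol} completes the proof.
\end{proof}

\section{Appendix. Estimate of a lattice sum}\label{sec4}

Theta functions were applied to related sums in \cite{IKZLieb}, where
monotonicity in a parameter is proved. We need much less, and claim no
novelty for the following inequalities.

\begin{proposition}
Let $d=2,3$, $t,\beta>0$ and $\mu\ge0$. Then
\begin{gather}
\sum_{k\in\mathbb Z^d\setminus\{0\}}e^{-t|k|^2}\le(\pi/t)^{d/2}
=\int_{\mathbb R^d}e^{-t|\xi|^2}d\xi,\label{heat}\\
\sum_{k\in\mathbb Z^d\setminus\{0\}}\frac1{(|k|^2+\mu)(1+\beta|k|^2)}\le
\int_{\mathbb R^d}\frac{d\xi}{(|\xi|^2+\mu)(1+\beta|\xi|^2)}.\label{lattice}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Theta(s)=\sum_{k\in\mathbb Z^d}e^{-\pi s|k|^2}$. Then \eqref{heat}
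says that $\Theta(s)\le1+s^{-d/2}$. By the Poisson formula
$\Theta(s)=s^{-d/2}\Theta(1/s)$, this inequality is invariant under
$s\to1/s$, so we may take $s\ge1$. There each term of
$s^{d/2}(\Theta(s)-1)$ is decreasing, because $\pi|k|^2>d/2$. It remains
to check $s=1$:
$$
\Theta(1)\le\left(1+\frac2{e^\pi-1}\right)^3<1.1^3<2.
$$
Inequality \eqref{lattice} follows from \eqref{heat} and the identity
$$
\frac1{(|\xi|^2+\mu)(1+\beta|\xi|^2)}=\int_0^\infty\!\!\int_0^\infty
e^{-\mu\sigma-\tau}e^{-(\sigma+\beta\tau)|\xi|^2}d\sigma\,d\tau.\qedhere
$$
\end{proof}

\end{document}
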